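\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\newtheorem{bigcory}{Corollary}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\renewcommand{\thebigcory}{\Alph{bigcory}}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta_{\varepsilon}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A maximum principle for unfoldings of saddle-nodes\\ and their Dulac time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marde\v si\'c, Mar\'{\i}n, Saavedra and Villadelprat on the uniform asymptotic expansion of the orbits arriving at a node in an unfolding of a saddle-node (Theorem~A). The maximum principle and the mean value theorem bound any fixed number of derivatives of the orbit, uniformly in all the parameters. The expansion is then Taylor's formula. The argument needs none of the original hypotheses on the Newton diagram, and it gives a sharper remainder. The uniform expansion of the Dulac time (Theorem~B) follows by summing a series.
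\end{abstract}

\section{Introduction and main results}

This paper concerns the orbits of a real planar vector field near a saddle-node and near the singular points into which it splits. The subject arises in the study of the period function of Loud's quadratic centers \cite{MMV2}. For certain parameters, the polycycle that bounds the period annulus has a saddle-node at infinity. To decide whether critical periods bifurcate from it, one needs an expansion of the time of passage near the singularity, called the Dulac time. The remainder has to be controlled together with its derivatives, uniformly in the parameters.

Such expansions were obtained for orbitally linearizable saddles in \cite{MMV} and for resonant saddles in \cite{MMV3}. Marde\v si\'c, Mar\'{\i}n, Saavedra and Villadelprat treated saddle-nodes in \cite{MMSV}, and their results were applied again in \cite{MSV}. Their main theorem describes the orbits that arrive at a node of a linear unfolding, and their result on the Dulac time is deduced from it. Our aim is to give an elementary proof of both.

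We work in the normalized setting of \cite{MMSV}. Fix $\mu\in\N$ and consider the unfolding
\begin{equation}\label{eq0}
X=P_{\eps}(x)\partial_x+\bigl(\lambda V_a(x)y-U(x)\bigr)\partial_y,
\end{equation}
where $\eps\approx 0$, $\lambda>0$, $a$ lies in an open set $A\subset\R^{\alpha}$, and
\begin{itemize}
\item $P_\eps$ is a real polynomial of degree $\mu+1$ whose coefficients are analytic in $\eps$, with $P_0(x)=x^{\mu+1}$;
\item $V_a(x)$ is analytic and positive for $(x,a)\in[-1,1]\times A$;
\item $U$ belongs to the space $\mathscr U$ of real power series $\sum_{j\ge0} b_jx^j$ with finite norm $\|U\|:=\sum_{j\ge0}|b_j|$.
\end{itemize}
Throughout, $\eps$ is restricted to the values for which $P_\eps$ has a real root, and $\te$ is the largest one. Thus $\te\to0$ as $\eps\to0$, and $P_\eps>0$ on $(\te,1]$ for small $\eps$. Over this interval the orbits of $X$ are the graphs of the solutions of
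\begin{equation}\label{lin}
P_\eps(x)y'(x)=\lambda V_a(x)y(x)-U(x).
\end{equation}
The solution for $U=0$ that equals $1$ at $x=1$, and the solution that vanishes at $x_0\in(\te,1]$, are respectively
\[
D(x)=\exp\left(\lambda\int_1^x\frac{V_a(\xi)}{P_\eps(\xi)}\,d\xi\right)
\quad\text{and}\quad
y_L(x)=D(x)\int_x^{x_0}\frac{U(\xi)}{P_\eps(\xi)}\,\frac{d\xi}{D(\xi)}.
\]
We write $\Theta=s\partial_s$ and $\Z^+=\N\cup\{0\}$.

\begin{bigtheo}\label{A}
There are functions $c_j(\vartheta,\eps,a,\lambda,U)$, $j\in\Z^+$, linear in $U$, with the following property. Given $\ell,k\in\Z^+$, $\lambda_0>0$ and a compact set $K_a\subset A$, there is $\eps_0>0$ such that, for $|\eps|\le\eps_0$, $a\in K_a$, $\lambda\ge\lambda_0$ and $U\in\mathscr U$, the functions $c_0,\dots,c_\ell$ are analytic in their first four variables at $(\te,\eps,a,\lambda)$ and satisfy $|c_j|\le C\|U\|/\lambda$ there. Moreover, for each $d>0$ there is $s_0>0$ such that, for $0<s\le s_0$ and $r=0,\dots,k$:
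\begin{enumerate}[(1)]
\item if $\te+d\le x_0\le1$, then
\[
y_L(s+\te)=\sum_{j=0}^{\ell}c_j(\te,\eps,a,\lambda,U)s^j+s^\ell h_\ell(s),
\quad\text{with }|\Theta^rh_\ell(s)|\le C\,\frac{\|U\|}{\lambda}\,s;
\]
\item $D(s+\te)=s^\ell h_\ell(s)$, with $|\Theta^rh_\ell(s)|\le Cs$.
\end{enumerate}
The constants $C$ and $s_0$ do not depend on $(x_0,\eps,a,\lambda,U)$.
\end{bigtheo}

This contains \cite[Theorem A]{MMSV}. In that statement $\eps\ge0$ and $\te=\sigma(\eps^{1/\rho})$, where $\sigma$ is analytic and $\rho\in\N$. Its coefficients are the functions $c_j(\sigma(z),z^\rho,a,\lambda,U)$, which are analytic in $(z,a,\lambda)$, evaluated at $z=\eps^{1/\rho}$. Its conclusion is that $(\lambda^{-1}\Theta)^rh_\ell\to0$ as $s\to0^+$, uniformly in $(\eps,a,\lambda)$, in $\|U\|\le1$ and in $x_0\in K_x$, for a compact set $K_x\subset(0,1]$. For $y_L$ to be defined, $K_x$ must lie to the right of the roots $\te$; the proof in \cite{MMSV} ensures this by fixing $K_x$ before $\eps_0$. Taking for $d$ the distance from $K_x$ to these roots, the conclusion follows from (1) and (2), because $\lambda\ge\lambda_0$.

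Three further hypotheses are made in \cite{MMSV}. The root $\te$ is simple for $\eps\ne0$ (H0), the Newton diagram of $P_{z^\rho}(s+\sigma(z))/s$ has a single compact side (H1), and the corresponding principal part is positive on the first quadrant (H2). We need none of them.

\begin{ex}
Theorem~\ref{A} applies to $P_\eps=x((x-\eps)^2+\eps^4)$, the example given in \cite{MMSV} for which (H2) fails. It also applies to $P_\eps=(x-\eps)^2$, for which (H0) fails. On the other hand, $\eps_0$ must depend on $\ell$. For $P_\eps=x(x+\eps)$, $V_a=1$ and $\eps>0$ we have $D(s)=\bigl(\frac{(1+\eps)s}{s+\eps}\bigr)^{\lambda/\eps}$, so (2) requires $\ell+1\le\lambda/\eps$.
\end{ex}

Let us compare the two proofs. In \cite{MMSV} the remainder is estimated by a uniform version of L'H\^opital's rule. Its derivatives are then computed from the equation, and each differentiation brings a division by $P_\eps$. The resulting quotients are controlled by a scale of function classes and a quasi-homogeneous blow-up, which is where (H1) and (H2) enter. We do not divide by $P_\eps$. Each derivative of $y$ satisfies an equation of the same type as \eqref{lin}, and we apply the maximum principle to it. Apart from uniform bounds on the derivatives of $P_\eps$, this uses only that $P_\eps$ is positive and $P_\eps'$ is small just to the right of $\te$.

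The tools are classical. Differentiating an equation and applying the maximum principle is a standard way of bounding derivatives in singular perturbation theory; see \cite{KT,BHK}. Related a priori estimates underlie Sacker's approach to invariant manifolds \cite{Sacker}, and our smallness condition on $P_\eps'$ is the usual gap condition for their finite smoothness \cite{Fenichel}. The mean value theorem is used as in the proof of Landau's inequality. From \cite{MMSV} we take the use of the formal solution to define the coefficients, and the reduction of Theorem~\ref{B} to Theorem~\ref{A}. For the complex analytic theory of these unfoldings, which we do not use, see Rousseau and Teyssier \cite{RT}.

Since Theorem~\ref{A} covers both signs of $\eps$, the next statement completes \cite[Corollary A]{MMSV}.

\begin{bigcory}\label{CorA}
Let $P_\eps(x)=x(x^\mu-\eps)$ and $U(x)=x^m\bar U(x)$, with $m\in\Z^+$. Then the coefficients $c_j(\te,\eps,a,\lambda,U)$, $j\le\ell$, in Theorem~\ref{A} are continuous on $[-\eps_0,\eps_0]\times K_a\times[\lambda_0,\infty)$. Those with $j<m$ vanish for $\eps\le0$.
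\end{bigcory}

We turn to the Dulac time. With $P_\eps$ and $V_a$ as above, consider the unfolding with a polar factor
\begin{equation}\label{temp}
\frac{1}{yU_a(x,y)}\bigl(P_\eps(x)\partial_x-V_a(x)y\partial_y\bigr),
\qquad U_a(x,y)=\sum_{n\ge1}U_{n,a}(x)y^{n-1}.
\end{equation}
As in \cite{MMSV}, the Taylor series of $U_a$ converges absolutely for $|x|,|y|\le1$. The dependence on $a$ is left implicit there, and we take it to be analytic in the following sense. For $a$ in a complex neighbourhood of $A$, the function $U_a(x,y)$ is holomorphic in $(x,y,a)$ for $|x|,|y|<1$, and $\sum_n\|U_{n,a}\|$ is locally bounded. Let $\T(s;\eps,a)$ be the time that the orbit of \eqref{temp} through $(s+\te,1)$ takes to reach $\{x=1\}$.

\begin{bigtheo}\label{B}
There are functions $\gamma_j(\vartheta,\eps,a)$, $j\in\Z^+$, with the following property. Given $\ell,k\in\Z^+$ and a compact set $K_a\subset A$, there are $\eps_0,s_0,C>0$ such that, for $|\eps|\le\eps_0$ and $a\in K_a$, the functions $\gamma_0,\dots,\gamma_\ell$ are analytic at $(\te,\eps,a)$ and
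\[
\T(s;\eps,a)=\sum_{j=0}^{\ell}\gamma_j(\te,\eps,a)s^j+s^\ell h_\ell(s;\eps,a),
\]
with $|\Theta^rh_\ell|\le Cs$ for $0<s\le s_0$ and $r=0,\dots,k$.
\end{bigtheo}

\begin{bigcory}\label{CorB}
Let $P_\eps(x)=x(x^\mu-\eps)$ and $U_a(x,y)=x^m\bar U_a(x,y)$, with $m\in\Z^+$. Then the coefficients $\gamma_j(\te,\eps,a)$, $j\le\ell$, in Theorem~\ref{B} are continuous on $[-\eps_0,\eps_0]\times K_a$. Those with $j<m$ vanish for $\eps\le0$.
\end{bigcory}

These two statements give Theorem B and Corollary B of \cite{MMSV}, the former by the substitution $(\vartheta,\eps)=(\sigma(z),z^\rho)$. The application to Loud's centers, \cite[Theorem C]{MMSV}, is derived there from the two corollaries and a computation in \cite{MMV}. That derivation is unchanged and we do not repeat it.

\section{Orbital results}

In this section we prove Theorem~\ref{A} and Corollary~\ref{CorA}. We begin with the maximum principle.

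\begin{lem}\label{max}
Let $I$ be an interval containing its right endpoint $b$. Suppose that $z$ is differentiable and satisfies $pz'=wz-g$ on $I$, where $p\ge0$ and $w>0$. Then
\[
|z|\le\max\Bigl\{|z(b)|,\ \sup_I\frac{|g|}{w}\Bigr\}\quad\text{on }I.
\]
\end{lem}

\begin{proof}
Given $s\in I$, let $\xi$ be a point at which $z^2$ attains its maximum over $[s,b]$. If $\xi=b$ we are done. Otherwise $zz'\le0$ at $\xi$. The equation then gives $wz^2\le gz$ at $\xi$, so $|z(s)|\le|z(\xi)|\le|g(\xi)|/w(\xi)$.
\end{proof}

The next result is the only estimate that we need.

\begin{prop}\label{der}
Fix $N\in\N$ and $d,K,\lambda_0>0$. Let $p$ and $u$ be smooth on $[0,d]$, with $p>0$ on $(0,d]$. Let $\lambda\ge\lambda_0$, and let $y$ be a solution of
\begin{equation}\label{red}
py'=\lambda y-u
\end{equation}
on $(0,d]$. Suppose that, for some $M\ge0$ and all $n\le N$,
\[
2N|p'|\le\lambda_0,\qquad |p^{(n)}|\le K,\qquad |u^{(n)}|\le\lambda M,\qquad |y|\le M.
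\]
Then $|y^{(n)}|\le CM$ on $(0,2^{-N}d]$ for all $n\le N$, where $C$ depends only on $N$, $d$, $K$ and $\lambda_0$.
\end{prop}

\begin{proof}
Put $d_n=2^{-n}d$. We show by induction on $n\le N$ that $|y|,\dots,|y^{(n)}|\le C_nM$ on $(0,d_n]$, starting from $C_0=1$. Let $n\ge1$. The mean value theorem, applied to $y^{(n-1)}$, gives a point $b\in(d_n,d_{n-1})$ with
\[
|y^{(n)}(b)|\le 2C_{n-1}M/d_n.
\]
Differentiating \eqref{red} $n$ times, we see that $z=y^{(n)}$ satisfies
\[
pz'=(\lambda-np')z-g,\qquad\text{where }\ g=u^{(n)}+\sum_{i=1}^{n-1}\binom{n}{i-1}p^{(n+1-i)}y^{(i)}.
\]
On $(0,b]$ we have $\lambda-np'\ge\lambda/2$ and $|g|\le(\lambda+2^nKC_{n-1})M$. By Lemma~\ref{max},
\[
|y^{(n)}|\le\max\Bigl\{\frac{2C_{n-1}}{d_n},\ 2+\frac{2^{n+1}KC_{n-1}}{\lambda_0}\Bigr\}M
\]
on $(0,b]$, which contains $(0,d_n]$. This completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
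Put $N=\ell+k+2$, $p=P_\eps/V_a$ and $u=U/V_a$, so that \eqref{lin} becomes \eqref{red}.

\smallskip
\emph{Choice of $\eps_0$.} Since $P_0$ has a multiple zero at the origin, $p'(0)=0$ when $\eps=0$. Hence there are $\delta\in(0,\frac14)$ and a complex neighbourhood $\Omega$ of $K_a$ such that, for complex $|x|<3\delta$, $|\eps|<\delta$ and $a\in\Omega$, the functions $p$ and $1/V_a$ are holomorphic and bounded, and
\begin{equation}\label{gap}
4N|p'|\le\lambda_0.
\end{equation}
As $|U|\le\|U\|$ on the closed unit disc, Cauchy's inequalities give a constant $K$ with
\begin{equation}\label{cauchy}
|p^{(n)}(x)|\le K\quad\text{and}\quad|u^{(n)}(x)|\le K\|U\|\qquad\text{for }|x|\le2\delta,\ n\le N.
\end{equation}
We enlarge $K$ so that also $|u|\le K\|U\|$ on $[-1,1]$ for $a\in K_a$. We choose $\eps_0<\delta$ so that $|\te|<\delta$ and $P_\eps>0$ on $(\te,1]$ whenever $|\eps|\le\eps_0$.

\smallskip
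\emph{The coefficients.} Let $p_i$ and $u_i$ be the Taylor coefficients of $p$ and $u$ at a point $x=\vartheta$. We define $c_j(\vartheta,\eps,a,\lambda,U)$, wherever the denominators are not zero, by
\begin{equation}\label{rec}
c_j=\frac{1}{\lambda-jp_1}\Bigl(u_j+\sum_{i=1}^{j-1}i\,p_{j+1-i}\,c_i\Bigr),\qquad j\in\Z^+.
\end{equation}
These functions are linear in $U$. On the complex domain where $|\vartheta|<\delta$, $|\eps|<\delta$, $a\in\Omega$ and $|\lambda|>\lambda_0/2$, inequality \eqref{gap} gives $|\lambda-jp_1|\ge|\lambda|/2$ for $j\le\ell$. By \eqref{cauchy} and induction, $c_0,\dots,c_\ell$ are holomorphic on this domain and satisfy
\begin{equation}\label{cj}
|c_j|\le C\|U\|/|\lambda|.
\end{equation}
The same argument applies if $U$ has complex coefficients.

\smallskip
\emph{The expansion.} From now on all parameters are real. We may assume that $d\le\delta$, since decreasing $d$ only enlarges the range of $x_0$. Let $y$ be the solution of \eqref{lin} with $y(x_0)=y_0$, where $\te+d\le x_0\le1$, and put
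\[
M=|y_0|+K\|U\|/\lambda.
\]
Lemma~\ref{max} gives $|y|\le M$ on $(\te,x_0]$. We now regard $p$, $u$ and $y$ as functions of $s=x-\te$. By \eqref{gap} and \eqref{cauchy}, Proposition~\ref{der} applies, and
\[
|y^{(n)}(s)|\le CM\qquad\text{for }0<s\le s_0:=2^{-N}d\ \text{ and }\ n\le N.
\]
In particular, $y$ extends to a function of class $C^{\ell+k+1}$ on $[0,s_0]$.

Compare the Taylor coefficients of order $j\le\ell$ at $s=0$ on the two sides of \eqref{red}. Since $p$ vanishes at $s=0$, we find that the numbers $y^{(j)}(0)/j!$ satisfy the recursion \eqref{rec} with $\vartheta=\te$. They are therefore equal to $c_j(\te,\eps,a,\lambda,U)$, and Taylor's formula reads
\[
y(s)=\sum_{j=0}^{\ell}c_js^j+s^\ell h_\ell(s),\qquad
h_\ell(s)=sR(s),\qquad R(s)=\frac{1}{\ell!}\int_0^1(1-t)^\ell\,y^{(\ell+1)}(ts)\,dt.
\]
The derivatives of $R$ of order at most $k$ are bounded by $CM$. Moreover, $\Theta^r(sR)$ is a linear combination, with constant coefficients, of the functions $s^{i+1}R^{(i)}$ with $i\le r$. Enlarging $C$, we obtain $|\Theta^rh_\ell(s)|\le CMs$ for $r\le k$.

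Assertion (1) is the case $y_0=0$. Assertion (2) is the case $x_0=y_0=1$ and $U=0$, in which all the $c_j$ vanish.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{CorA}]
Here $\te=\max\{\eps,0\}^{1/\mu}$ is continuous in $\eps$, and hence so are the coefficients. For $\eps\le0$ we have $\te=0$, so $u_j=0$ for $j<m$. Then \eqref{rec} gives $c_j=0$ for $j<m$.
\end{proof}

\section{Temporal results}

In this section we prove Theorem~\ref{B} and Corollary~\ref{CorB}. Following \cite{MMSV}, we expand in powers of $y$. Since Theorem~\ref{A} bounds $\Theta^rh_\ell$, and not only $(\lambda^{-1}\Theta)^rh_\ell$, no powers of $n$ appear when we differentiate the series.

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Let $D$ be the homogeneous solution for $\lambda=1$, so that $D^n$ is the one for $\lambda=n$. Put $x=s+\te$. The orbit of \eqref{temp} through $(x,1)$ is the graph of $\xi\mapsto D(x)/D(\xi)$, which takes values in $(0,1]$ for $x\le\xi\le1$. Along it $dt=yU_a(\xi,y)\,d\xi/P_\eps(\xi)$. Since $\sum_n\|U_{n,a}\|<\infty$, we may integrate term by term:
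\[
\T(s;\eps,a)=\sum_{n\ge1}D(x)^n\int_x^1\frac{U_{n,a}(\xi)}{P_\eps(\xi)}\,\frac{d\xi}{D(\xi)^n}.
\]
The $n$th term is $y_L(x)$ for $x_0=1$, $\lambda=n$ and $U=U_{n,a}$. Apply Theorem~\ref{A} with $\lambda_0=1$ and $d=\frac12$, call $h_{\ell,n}$ the remainder of the $n$th term, and set
\[
\gamma_j(\vartheta,\eps,a)=\sum_{n\ge1}c_j(\vartheta,\eps,a,n,U_{n,a}),\qquad h_\ell=\sum_{n\ge1}h_{\ell,n}.
\]
We may shrink $\Omega$ so that the $U_{n,a}(x)$ are holomorphic in $(x,a)$ and $\sum_n\|U_{n,a}\|\le B$ for $a\in\Omega$, with $B$ a constant. For $j\le\ell$, the terms of $\gamma_j$ are then holomorphic for $|\vartheta|<\delta$, $|\eps|<\delta$ and $a\in\Omega$. By \eqref{cj}, the sum of those with $n>n_0$ has modulus at most $CB/n_0$. So the series converges uniformly on this complex domain, and $\gamma_j$ is holomorphic there.

Finally, $|\Theta^rh_{\ell,n}(s)|\le C\|U_{n,a}\|s$ for $r\le k$ and $0<s\le s_0$. By the Weierstrass test, the series $h_\ell$ can be differentiated $k$ times term by term, and $|\Theta^rh_\ell(s)|\le CBs$.
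\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{CorB}]
The continuity again follows from that of $\te$. Each $U_{n,a}$ is divisible by $x^m$. By Corollary~\ref{CorA}, every term of $\gamma_j(\te,\eps,a)$ vanishes when $j<m$ and $\eps\le0$.
\end{proof}

\end{document}
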